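# A short proof of the Bi–Delmas theorem on the total length process

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bi and Delmas proved that the compensated total length of the genealogical tree of a stationary quadratic branching population converges to a stationary càdlàg process, and they computed its Laplace transform. We give a short proof from textbook facts about Brownian motion. The càdlàg property follows from one bound on a Poisson process at a single time, together with Hölder's inequality. The argument also shows that the convergence is almost surely locally uniform, at rate $\varepsilon^\alpha$ for every $\alpha<1/2$. We prove their time-reversal theorem separately, by reversing the steps of a simple random walk.

## 1. Introduction

### The model

We use the model of [4, 5]. Fix $\beta,\theta>0$ and put
$$
c(r)=\frac{2\theta}{e^{2\beta\theta r}-1}\le\frac1{\beta r},\qquad r>0 .
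$$
Let $X_t=x+\sqrt{2/\beta}\,B_t-2\theta t$, where $B$ is a standard Brownian motion. Let $\mathbb N$ be the excursion measure of $X$ above its running minimum, normalized by $\mathbb N(\max H\ge r)=c(r)$. Local times are occupation densities with respect to $dt$.

Let $\sum_i\delta_{(t_i,H^i)}$, with $t_i\in\mathbb R$, be a Poisson measure of intensity $2\beta\,dt\,\mathbb N(dH)$. The path $t_i+H^i$ codes the family that branches off the immortal line at time $t_i$. Define:

* $Z_a$, the population size at time $a$, as the sum of the total local times of the paths $t_i+H^i$ at level $a$;
* $M_a^b$ for $a<b$, the number of ancestors at time $a$ of the population at time $b$, as the number of excursions of these paths above $a$ that reach $b$. Equivalently, $M_a^b$ is their total number of upcrossings of $[a,b]$.

In [4], a path with $t_i=a$ is not counted in $M_a^b$. This convention affects neither the integrals below nor any finite-dimensional law. The law of $(Z,M)$ is invariant under time shifts.

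The truncated length of the genealogical tree at time $s$ and its compensated version are
$$
L^s_\varepsilon=\int_\varepsilon^\infty M^s_{s-r}\,dr,\qquad
\mathcal L^s_\varepsilon=L^s_\varepsilon-Z_s\int_\varepsilon^\infty c(r)\,dr .
$$
For $\lambda>0$ set
$$
\varphi(\lambda)=-\lambda\int_0^1\frac{1-v^\lambda}{1-v}\,dv .
$$

**Theorem 1.** *There is a stationary càdlàg process $(W_s)_{s\in\mathbb R}$ with the following properties.*

**(a)** *For every $s$, $\mathcal L_\varepsilon^s\to W_s$ almost surely and in $L^2$ as $\varepsilon\downarrow0$.*

**(b)** *For all $\lambda,z>0$,*
$$
E\Big[e^{-2\beta\theta\lambda W_0}\,\Big|\,Z_0=\frac z{2\theta}\Big]=e^{-z\varphi(\lambda)},
\qquad
E\big[e^{-2\beta\theta\lambda W_0}\big]=
\begin{cases}(1+\varphi(\lambda))^{-2},&\lambda<1,\\ +\infty,&\lambda\ge1.\end{cases}
$$

**(c)** *Almost surely, for all $T>0$ and $\alpha\in(0,1/2)$,*
$$
\sup_{|s|\le T}|\mathcal L_\varepsilon^s-W_{s-}|=O(\varepsilon^\alpha)\qquad(\varepsilon\downarrow0).
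$$

The existence of $W$ with (a) and (b) is the main theorem of Bi and Delmas [4, Theorem 3]. They print the formula $(1+\varphi(\lambda))^{-2}$ for all $\lambda>0$. The case distinction in (b) is necessary, because $\varphi$ is strictly decreasing and $\varphi(1)=-1$. The left limit appears in (c) because $s\mapsto\mathcal L^s_\varepsilon$ is left-continuous.

### Previous work

The analogous theorem for the evolving Kingman coalescent is due to Pfaffelhuber, Wakolbinger and Weisshaupt [8], who use a tightness argument.

In [4], the fixed-time statements rest on a time-reversal identity and on exact two-time moments of $M$. The càdlàg property is the hard part. It is proved by computing the covariance of $W$, splitting increments into four terms, proving a tail estimate for each, and tuning several exponents to meet a three-time criterion from Billingsley's book [4, §§5.3–5.5 and §6.2].

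Abraham and Delmas later explained the time reversal by reversing the whole Brownian tree, using a recursive backbone decomposition [1]. In [2] they described the genealogy at a fixed time as a Poisson measure by means of Brownian excursions, extending work of Popovic [9] and Aldous and Popovic [3]. They also obtained $W_s$, for fixed $s$, as a limit of lengths of sampled trees. These papers simplify the fixed-time ingredients. To my knowledge, the argument in [4] has remained the only proof of the càdlàg property.

### What is new

The new contributions are the proof of the càdlàg property in Section 4 and the stronger conclusion (c). The idea is to write the limit as an integral over the time $a$ of the ancestors:
$$
\int_{-\infty}^s\big(M_a^s-c(s-a)Z_s\big)\,da .
$$
For fixed $a$, the whole function $s\mapsto M_a^s$ is one time-changed Poisson process. Hence a single random variable $K_a$ controls its fluctuations for all $s$ at once. Since $a$ is integrated out, we need only $\int K_a^p\,da<\infty$ on bounded intervals, and this follows from stationarity.

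No covariance, increment estimate for $W$, tightness criterion or time reversal is needed. Nor do we use the deeper results on approximating local time by upcrossings uniformly in the level, such as [7].

Lemma 2 below is known [2, 4], and we include its short proof. The Laplace transform is computed with the exponential formula, as in [4]. Section 5, which is not needed for Theorem 1, gives an elementary proof of the time-reversal theorem of [4].

## 2. The Poisson description

We use three classical facts about $X$; see [10, Chapters VI and XII].

**(B1)** The excursions of $X$ above its running minimum, each marked with its starting level $t<x$, form a Poisson measure of intensity $\beta\,dt\,\mathbb N(dH)$. The path $X$ is recovered by concatenating them. (For the factor $\beta$, see [2, §2.1].)

**(B2)** (Itô) If $x=0$, the excursions of $X$ away from $0$, indexed by local time, form a Poisson point process stopped at its first infinite excursion. Those that hit $y\ne0$ occur at rate $1/|S(y)|$, where
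$$
S(y)=\frac{e^{2\beta\theta y}-1}{2\theta}.
$$
To check the constant, note that $S(X)$ is a time change of a standard Brownian motion. Its excursions hit $S(y)$ at rate $1/(2|S(y)|)$, and its local time at $0$ is $2S'(0)/\beta=2$ times that of $X$.

**(B3)** (Trotter) The total local time of $X$ is almost surely locally Hölder continuous in the level, of every order less than $1/2$. This follows from the driftless case by Girsanov's theorem on bounded time intervals, since $X_t\to-\infty$.

Split the atoms $(t_i,H^i)$ into two classes by fair coin tosses, and fix $x$. By (B1), the atoms with $t_i<x$ in the two classes make up two independent copies $X,X'$ started at $x$. For $a\le x$, $Z_a$ is the sum of their total local times at $a$, and $M_a^b$ is their total number of upcrossings of $[a,b]$.

Both paths are continuous and tend to $-\infty$. Letting $x$ run through the integers, we obtain the following properties almost surely.

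**(P1)** $M_a^b$ is finite, nondecreasing in $a$, and nonincreasing and left-continuous in $b$. For each $b$, it vanishes when $a$ is sufficiently negative.

**(P2)** $Z$ is locally Hölder continuous of every order less than $1/2$.

**Lemma 2.** *The variable $2\theta Z_0$ has density $ze^{-z}$ on $(0,\infty)$. Given $Z_0$, each of the processes $(M_0^r)_{r>0}$ and $(M_{-r}^0)_{r>0}$ counts the points in $[r,\infty)$ of a Poisson measure of intensity $Z_0|c'(t)|\,dt$.*

*Proof.* Take $x=0$. Then $M_0^r$ counts the excursions of $X$ and $X'$ from $0$ that reach $r$, and $M_{-r}^0$ counts the *finite* excursions that reach $-r$.

By (B2), excursions reaching $r$ have rate $1/S(r)=c(r)$, and excursions reaching $-r$ have rate $1/|S(-r)|=c(r)+2\theta$. Letting $r\to\infty$ shows that infinite excursions have rate $2\theta$. Hence finite excursions reaching $-r$ have rate $c(r)$.

For each path, the total local time at $0$ is therefore exponential with rate $2\theta$, and it is independent of the Poisson process of finite excursions that it stops. Adding the contributions of the two paths gives the lemma. ∎

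## 3. A fixed time

### Convergence

Put $\Delta_s(r)=M_{s-r}^s-c(r)Z_s$, so that $\mathcal L_\varepsilon^s=\int_\varepsilon^\infty\Delta_s(r)\,dr$. By Lemma 2 and stationarity,
$$
E[\Delta_s(r)^2\mid Z_s]=c(r)Z_s,\qquad E[Z_s]=1/\theta .
$$
Thus $\|\Delta_s(r)\|_2=\sqrt{c(r)/\theta}$, which is integrable over $(0,\infty)$. By Minkowski's inequality, $\int_0^\infty|\Delta_s(r)|\,dr$ belongs to $L^2$. Dominated convergence gives
$$
\mathcal L_\varepsilon^s\longrightarrow V_s:=\int_0^\infty\Delta_s(r)\,dr
\qquad\text{almost surely and in }L^2. \tag{1}
$$

### Laplace transform

Condition on $Z_0=z/(2\theta)$, using the law in Lemma 2. The proof of (1) also applies under this law. We have $L_\varepsilon^0=\sum_j(\zeta_j-\varepsilon)_+$, where the $\zeta_j$ form a Poisson measure of intensity $Z_0|c'(t)|\,dt$. For $\mu>0$, the exponential formula and an integration by parts give
$$
\begin{aligned}
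\log E\big[e^{-\mu\mathcal L_\varepsilon^0}\mid Z_0\big]
&=\mu Z_0\int_\varepsilon^\infty c(t)\,dt-Z_0\int_\varepsilon^\infty\big(1-e^{-\mu(t-\varepsilon)}\big)|c'(t)|\,dt\\
&=\mu Z_0\int_\varepsilon^\infty\big(1-e^{-\mu(t-\varepsilon)}\big)c(t)\,dt .
\end{aligned}
$$
As $\varepsilon\downarrow0$, this increases to the finite limit
$$
\mu Z_0\int_0^\infty(1-e^{-\mu t})\,c(t)\,dt. \tag{2}
$$
The same formula with $2\mu$ shows that the variables $e^{-\mu\mathcal L_\varepsilon^0}$ are bounded in $L^2$ under the conditional law. They are therefore uniformly integrable, and (2) equals $\log E[e^{-\mu V_0}\mid Z_0]$.

For $\mu=2\beta\theta\lambda$, the substitution $v=e^{-2\beta\theta t}$ turns (2) into $-2\theta Z_0\,\varphi(\lambda)=-z\varphi(\lambda)$. Integrating over $z$, we get
$$
E\big[e^{-2\beta\theta\lambda V_0}\big]=\int_0^\infty ze^{-z(1+\varphi(\lambda))}\,dz .
$$
Since $1+\varphi(\lambda)>0$ exactly when $\lambda<1$, both formulas in (b) hold for $V_0$.

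## 4. All times at once

Fix $\alpha\in(0,1/2)$ and $\gamma\in(1/2,1-\alpha)$. Choose an even integer $p$ so large that
$$
p(\gamma-\tfrac12)>1,\qquad 1-\gamma-\tfrac1p\ge\alpha .
$$
Define
$$
K_a=\sup_{r>0}\frac{|M_a^{a+r}-c(r)Z_a|}{(1+c(r)Z_a)^\gamma}.
$$
By left-continuity the supremum may be taken over rational $r$, so $K$ is jointly measurable. The law of $K_a$ does not depend on $a$.

**Lemma 3.** $E[K_0^p]<\infty$.

*Proof.* By Lemma 2, $K_0$ has the law of $\sup_{t>0}|\Pi(t)-t|/(1+t)^\gamma$, where $\Pi$ is a Poisson process of rate one. Comparing $t$ with the two neighbouring integers bounds this by
$$
1+\sup_{n\ge1}n^{-\gamma}|\Pi(n)-n| .
$$
Now $\Pi(n)-n$ is a sum of $n$ independent, identically distributed centred variables with all moments, so $E|\Pi(n)-n|^p\le C_pn^{p/2}$. Therefore
$$
E\Big[\sup_{n\ge1}n^{-\gamma p}|\Pi(n)-n|^p\Big]\le C_p\sum_{n\ge1}n^{-p(\gamma-1/2)}<\infty .\qquad∎
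$$

### Uniform convergence

Fix $T>0$ and let $J=[-T-1,T]$. By Lemma 3 and Fubini's theorem,
$$
\int_J(1+K_a)^p\,da<\infty\qquad\text{almost surely}.
$$
By (P2), $Z$ is bounded and $(1-\gamma)$-Hölder on $J$. Recall also that $c(r)\le1/(\beta r)$. So there is a finite random constant $C$ such that, for all $|s|\le T$ and $s-1\le a<s$,
$$
\begin{aligned}
|M_a^s-c(s-a)Z_s|
&\le K_a\big(1+c(s-a)Z_a\big)^\gamma+c(s-a)\,|Z_a-Z_s|\\
&\le C\,(1+K_a)\,(s-a)^{-\gamma}.
\end{aligned}
$$
Let $q=p/(p-1)$, so that $1/q-\gamma\ge\alpha$. For all $|s|\le T$ and $\varepsilon\le1$, Hölder's inequality gives
$$
\int_{s-\varepsilon}^s|M_a^s-c(s-a)Z_s|\,da
\le C\Big(\int_J(1+K_a)^p\,da\Big)^{1/p}\Big(\int_0^\varepsilon r^{-\gamma q}\,dr\Big)^{1/q}
\le C'\varepsilon^\alpha ,
$$
where $C'$ is almost surely finite and does not depend on $s$ or $\varepsilon$.

The left side is $\int_0^\varepsilon|\Delta_s(r)|\,dr$, and $\int_\varepsilon^\infty|\Delta_s(r)|\,dr$ is finite by (P1). Take sequences $T\uparrow\infty$ and $\alpha\uparrow1/2$. Then, almost surely, $V_s$ is defined for all $s$ simultaneously, and
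$$
\sup_{|s|\le T}|\mathcal L_\varepsilon^s-V_s|=O(\varepsilon^\alpha)
\qquad\text{for all }T>0,\ \alpha\in(0,1/2). \tag{3}
$$

### End of the proof of Theorem 1

For fixed $\varepsilon$, the function
$$
s\longmapsto L_\varepsilon^s=\int_{-\infty}^{s-\varepsilon}M_a^s\,da
$$
is left-continuous with right limits. Indeed, each function $s\mapsto M_a^s$ has this property by (P1), and dominated convergence applies. For $|s-s_0|<\varepsilon/3$, a dominating function is
$$
a\longmapsto M_a^{s_0-\varepsilon/3}\,\mathbf 1_{\{a\le s_0-2\varepsilon/3\}},
$$
which is bounded and compactly supported by (P1).

Since $Z$ is continuous, $s\mapsto\mathcal L_\varepsilon^s$ is also left-continuous with right limits. By (3), so is $V$. Define
$$
W_s=V_{s+}.
$$
Then $W$ is càdlàg and $W_{s-}=V_s$, so (3) is (c). The construction commutes with time shifts, so the pair $(V,W)$ is stationary.

A càdlàg path has at most countably many jumps. By Fubini's theorem, $\int_0^1P(W_s\ne V_s)\,ds=0$. The integrand is constant by stationarity, so $W_s=V_s$ almost surely for every fixed $s$. Statements (a) and (b) now follow from Section 3. ∎

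## 5. Time reversal

The introduction of [4] states two other results. The description of the lineage tree [4, Corollary 2] is contained in Lemma 2. The remaining one is the following.

**Theorem 4** ([4, Theorem 1]). *The families $(M_a^b)_{a<b}$ and $(M_{-b}^{-a})_{a<b}$ have the same law. Equivalently, $(M_s^{s+r})_{s\in\mathbb R,\,r>0}$ has the law of $(M_{-s-r}^{-s})_{s\in\mathbb R,\,r>0}$.*

The statement printed in [4] has $M_{s-r}^s$ in place of $M_{-s-r}^{-s}$, although its proof uses the reflected index. For a single $s$ the two forms agree by stationarity. Jointly in $s$ the reflection is needed: $M_{-1}^1\le M_{-1}^0$ always holds, whereas $M_1^3\le M_0^1$ fails with positive probability.

Space-time reversal of a contour process was used for splitting trees by Dávila Felipe and Lambert [6]. Here it suffices to apply it to the random walk embedded in $X$.

*Proof.* Consider first finitely many intervals $[a,b]$ with rational endpoints. Choose positive integers $m,n$ such that all endpoints lie in $m^{-1}\mathbb Z\cap(-n,n)$, and take $x=n$ in Section 2. By independence it suffices to treat the upcrossings of $X$ alone.

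Record the successive points of $m^{-1}\mathbb Z$ visited by $X$, ignoring immediate repetitions. This gives a simple random walk from $n$ that steps up with some probability $\pi<1/2$. Stop it at its last visit to $-n$. The stopped walk makes the same number of upcrossings as $X$ of every grid interval inside $(-n,n)$.

Let $\rho$ be the probability that the walk never returns to its starting point. The stopped walk equals a given nearest-neighbour path $w=(w_0,\dots,w_k)$ from $n$ to $-n$ with probability
$$
\pi^u(1-\pi)^{k-u}\rho,
$$
where $u$ is the number of upward steps of $w$. The path $w_j^*=-w_{k-j}$ also goes from $n$ to $-n$, and it has the same steps in reverse order. So the involution $w\mapsto w^*$ preserves the law of the stopped walk. It exchanges upcrossings of $[a,b]$ with upcrossings of $[-b,-a]$. This proves the claim for rational endpoints.

Finally, $M_a^b$ is monotone in each endpoint, and its mean $c(b-a)/\theta$ is continuous. Hence $(a,b)\mapsto M_a^b$ is continuous in $L^1$, and the identity extends to real endpoints. ∎

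## References

1. R. Abraham and J.-F. Delmas, *Reversal property of the Brownian tree*, ALEA Lat. Am. J. Probab. Math. Stat. 15 (2018). arXiv:1710.03460.
2. R. Abraham and J.-F. Delmas, *Exact simulation of the genealogical tree for a stationary branching population and application to the asymptotics of its total length*, Adv. Appl. Probab. 53 (2021). arXiv:1612.03715.
3. D. Aldous and L. Popovic, *A critical branching process model for biodiversity*, Adv. Appl. Probab. 37 (2005).
4. H. Bi and J.-F. Delmas, *Total length of the genealogical tree for quadratic stationary continuous-state branching processes*, Ann. Inst. Henri Poincaré Probab. Stat. 52 (2016). arXiv:1407.4539. Numbering refers to the arXiv version.
5. Y.-T. Chen and J.-F. Delmas, *Smaller population size at the MRCA time for stationary branching processes*, Ann. Probab. 40 (2012). arXiv:1009.0814.
6. M. Dávila Felipe and A. Lambert, *Time reversal dualities for some random forests*, ALEA Lat. Am. J. Probab. Math. Stat. 12 (2015). arXiv:1409.6040.
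7. D. Khoshnevisan, *Exact rates of convergence to Brownian local time*, Ann. Probab. 22 (1994), 1295–1330.
8. P. Pfaffelhuber, A. Wakolbinger and H. Weisshaupt, *The tree length of an evolving coalescent*, Probab. Theory Related Fields 151 (2011). arXiv:0908.2444.
9. L. Popovic, *Asymptotic genealogy of a critical branching process*, Ann. Appl. Probab. 14 (2004).
10. D. Revuz and M. Yor, *Continuous Martingales and Brownian Motion*, 3rd ed., Springer, 1999.
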